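\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[T1]{fontenc}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\Met}{\mathcal{R}_{K\ge 0}}
\newcommand{\Mod}{\mathcal{M}_{K\ge 0}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[Common souls and disconnected moduli spaces]{Common souls and disconnected moduli spaces of nonnegatively curved metrics: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Nonnegative curvature, soul, moduli space, Milnor sphere.}

\begin{abstract}
Belegradek and Gonz\'alez-\'Alvaro proved that many $\sph^3$-bundles over $\sph^4$ occur as the common codimension three soul of infinitely many nonnegatively curved metrics, no two of which lie in the same connected component of the moduli space. We give a short proof of this theorem. It applies to every bundle with nonzero Euler number, and in particular to the Milnor spheres.
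\end{abstract}

\maketitle

\section{Motivation and results}

One way to measure how many geometries of nonnegative sectional curvature ($K\ge 0$) an open manifold $V$ supports is to count the components of its moduli space. Write $\Met(V)$ for the set of complete metrics of $K\ge 0$ on $V$, with the $C^\infty$ compact-open topology. The moduli space is $\Mod(V)=\Met(V)/\Diff(V)$, with the quotient topology.

By~\cite{CG72} every metric in $\Met(V)$ has a \emph{soul}, a closed totally convex submanifold whose normal bundle is diffeomorphic to $V$. As in~\cite{BFK17}, we call $V$ \emph{indecomposable} if for some metric this normal bundle has no nowhere zero section. For such $V$ the diffeomorphism type of the soul is constant on the components of $\Mod(V)$, see~\cite{KPT05, BKS11, BFK17}.

Metrics that share a soul call for finer invariants. In codimension one the problem reduces to the same problem on the soul~\cite{BKS11}, where index theory is available~\cite{KS93, KPT05, DKT18, De17, Go20}. The first examples in higher codimension are due to Belegradek and Gonz\'alez-\'Alvaro~\cite{BG22}. We give a short proof of their main result, in the following stronger form.

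\begin{theorem}
\label{thm: three}
Let $\xi$ be a linear $\sph^3$-bundle over $\sph^4$ with total space $M$ and Euler number $e\neq 0$. Then there is a rank three vector bundle over $M$ whose total space $V$ is indecomposable and carries infinitely many complete metrics of $K\ge 0$ such that each has the zero section as its soul, and no two lie in the same connected component of $\Mod(V)$.
\end{theorem}

This is Theorem 1.4 of~\cite{BG22} without the hypothesis that $\frac{p_1(\xi)}{2e}$ is not an odd integer. That hypothesis forces $|e|\ge 2$, and so it excludes the Milnor spheres.

In~\cite{BG22} the normal bundle is associated with a principal $\sph^3$-bundle over $M$ whose total space carries a Grove--Ziller metric. An equivariant Cheeger deformation then joins the metric on the soul to one whose Kreck--Stolz invariant was found in~\cite{Go20}. To pass from path-components to connected components, the authors run the Ricci flow for a variable time, chosen by means of metrizability and paracompactness of the space of isometry classes.

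Two changes remove these steps. First, we pull the normal bundle back from $\sph^4$, where it is one of two fixed bundles. The soul is then isometric to the boundary of a nonnegatively curved disk bundle, so there is nothing to deform, and the Lichnerowicz theorem on a closed $8$-manifold separates the souls. Second, the conformal class of the soul determines a locally constant function on $\Mod(V)$, so connected components are handled directly.

Apart from classical theorems, the proof of Theorem~\ref{thm: three} uses the Grove--Ziller construction~\cite{GZ00} and a special case of the Crowley--Escher classification~\cite{CE03}. Both are also used in~\cite{BG22}. No result of~\cite{BG22, BFK17, De17, Go20} is assumed.

The second change also applies to the codimension two examples of~\cite[Theorem 1.3]{BG22}. For these we quote the closed examples of~\cite{DKT18}, as was done in~\cite{BG22}.

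\begin{theorem}[\cite{BG22}]
\label{thm: two}
For each $n\ge 1$, infinitely many homotopy types are represented by simply-connected total spaces $M$ of principal circle bundles over $\sph^2\times\CC P^{2n}$ with the following property. The total space $V$ of any non-trivial complex line bundle over $M$ carries infinitely many complete metrics of $K\ge 0$ such that each has the zero section as its soul, and no two lie in the same connected component of $\Mod(V)$.
\end{theorem}

Several ingredients come from earlier work. Lemma~\ref{lem: limit} is a weak form of~\cite[Theorem 2.1]{BFK17}, and its proof combines ideas of~\cite{KPT05, BKS11, BFK17} with the compactness theorem. The facts on conformal classes are classical, see~\cite{KW75} and~\cite[Section 7]{AB02}. Bundles pulled back along sphere bundle projections were used in~\cite{BKS11} to produce non-homeomorphic souls. The metrics on the disk bundles, the positivity of scalar curvature on their boundaries, and the gluing argument in Section~\ref{sec: three} are Dessai's~\cite{De17}, following Gromov and Lawson~\cite{GL83}.

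\subsection*{Structure of the paper}
Section~\ref{sec: souls} gives a criterion for two metrics to lie in different components. Theorem~\ref{thm: two} is deduced from it in Section~\ref{sec: two}. Section~\ref{sec: bundles} contains two lemmas on bundles, and Theorem~\ref{thm: three} is proved in Section~\ref{sec: three}.

\section{Nearby souls and conformal classes}
\label{sec: souls}

Throughout this section $Z$ is a closed simply-connected manifold of dimension $d\ge 3$, and $V$ is the total space of a vector bundle over $Z$ \emph{that has no nowhere zero section}. We identify $Z$ with the zero section.

Let $S$ be a soul of a metric in $\Met(V)$. Recall that $S$ is totally geodesic and its inclusion into $V$ is a homotopy equivalence~\cite{CG72}. There is a $1$-Lipschitz retraction $V\to S$~\cite{Sh77, Yi88}, and any two souls of the same metric are isometric~\cite{Sh79}.

Observe that \emph{$S$ meets $Z$}. Otherwise a homotopy inverse of the projection $S\to Z$ would be a section up to homotopy of the fiber bundle $V\setminus Z\to Z$, and homotopy lifting would turn it into a section.

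\begin{lemma}
\label{lem: model}
Suppose $V=N\times_G\RR^k$ and $Z=N/G$, where the compact Lie group $G$ acts orthogonally on $\RR^k$, and freely and isometrically on a closed manifold $N$ of $K\ge 0$. Then the quotient metric on $V$ is complete of $K\ge 0$, and its soul is $Z$ with the quotient metric.
\end{lemma}

\begin{proof}
The quotient metric is complete, and has $K\ge 0$ by O'Neill's formula. Its geodesics lift to geodesics of $N\times\RR^k$, so the function $[x,w]\mapsto |w|^2$ is convex, and hence constant on any soul $S$. Since $S$ meets $Z$, it lies in $Z$. The two closed manifolds have the same dimension, so $S=Z$.
\end{proof}

\begin{lemma}
\label{lem: limit}
Let $g_j\to g$ in $\Met(V)$, and let $S_j$, $S$ be souls of $g_j$, $g$. After passing to a subsequence, there are diffeomorphisms $f_j\colon S\to S_j$ such that $f_j^*g_j$ converges smoothly to $g|_S$.
\end{lemma}

\begin{proof}
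Let $r_j\colon V\to S_j$ and $r\colon V\to S$ be the retractions, which are $1$-Lipschitz for $g_j$ and $g$, respectively. Homotopy equivalences of closed manifolds are onto, so
\[
r_j(Z)=r_j(S)=S_j\qquad\text{and}\qquad r(S_j)=S.
\]
Hence the diameter of $(S_j,g_j)$ is at most that of $(Z,g_j|_Z)$, which is bounded by some $D$ independent of $j$. The closed $(2D+1)$-neighborhood $C$ of $Z$ in $(V,g)$ is compact. For large $j$ we have $g\le 4g_j$ on $C$, and then $S_j\subset C$ because $S_j$ meets $Z$.

On $C$ the metrics $g_j$ have a uniform lower bound on the injectivity radius, and uniform bounds on the curvature tensor and each of its covariant derivatives. The totally geodesic submanifolds $S_j$ inherit these bounds. By the Cheeger--Gromov compactness theorem~\cite[Theorem 2.3]{Ha95}, along a subsequence there are a closed Riemannian manifold $(N,h)$ and diffeomorphisms $\phi_j\colon N\to S_j$ with $\phi_j^*g_j\to h$ smoothly.

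The surjections $\phi_j^{-1}\circ r_j\colon S\to N$ and $r\circ\phi_j\colon N\to S$ are $(1+o(1))$-Lipschitz with respect to $g|_S$ and $h$. By Arzel\`a--Ascoli they subconverge to $1$-Lipschitz surjections $\alpha$ and $\beta$. A $1$-Lipschitz map of a compact metric space onto itself preserves distances~\cite[Theorem 1.6.15]{BBI01}. Thus $\beta\circ\alpha$ preserves distances, and therefore so does $\alpha$. By the Myers--Steenrod theorem $\alpha$ is a Riemannian isometry, and we set $f_j=\phi_j\circ\alpha$.
\end{proof}

Call closed manifolds $(S,h)$, $(S',h')$ of $\scal>0$ \emph{equivalent} if there is a diffeomorphism $\phi\colon S\to S'$ such that $h$ and $\phi^*h'$ are joined by a path of metrics of $\scal>0$.

\begin{prop}
\label{prop: criterion}
If two metrics lie in the same connected component of $\Mod(V)$ and their souls have $\scal>0$, then the souls are equivalent.
\end{prop}

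\begin{proof}
Let $(S,h)$ be a soul of an arbitrary $g\in\Met(V)$. Being closed and simply-connected, it is not flat, so $\scal_h$ is nonnegative and not identically zero. Hence the first eigenvalue of the conformal Laplacian
\[
L=\tfrac{4(d-1)}{d-2}\,\nabla^*\nabla+\scal_h
\]
is positive. For a function $u>0$, the metric $u^{4/(d-2)}h$ has $\scal>0$ exactly when $Lu>0$. The set of such $u$ is convex, and it contains a first eigenfunction. So metrics of $\scal>0$ conformal to $h$ exist and are all equivalent. Denote their equivalence class by $c(g)$.

The function $c$ is $\Diff(V)$-invariant, and we claim that it is locally constant. If not, there are $g_j\to g$ with $c(g_j)\neq c(g)$ for all $j$. Take $f_j$ from Lemma~\ref{lem: limit} and a function $\rho>0$ such that $\rho h$ has $\scal>0$. Then $\rho f_j^*g_j\to\rho h$, so for large $j$ the straight segment between these two metrics has $\scal>0$. This gives $c(g_j)=c(g)$, a contradiction.

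The level sets of $c$ therefore project to a partition of $\Mod(V)$ into open sets, and $c$ is constant on connected components. Finally, if the soul of $g$ has $\scal>0$, then it represents $c(g)$.
\end{proof}

\section{Codimension two}
\label{sec: two}

\begin{proof}[Proof of Theorem~\ref{thm: two}]
Let $N$ be the product of the unit spheres $\sph^3$ and $\sph^{4n+1}$. By~\cite[Section 3]{DKT18}, infinitely many homotopy types contain a simply-connected principal circle bundle $M$ over $\sph^2\times\CC P^{2n}$ that is diffeomorphic to each of infinitely many quotients $M_i$ of $N$ by free isometric circle actions, where the quotient metrics have $\scal>0$ and are pairwise inequivalent.

Since $N$ is $2$-connected, the Euler class of $N\to M_i$ generates $H^2(M_i)$. So for each $i$ the given line bundle is isomorphic to $N\times_{\sph^1}\CC$ for some character of $\sph^1$, by an isomorphism that covers a diffeomorphism $M\to M_i$. Being non-trivial, it has no nowhere zero section. Lemma~\ref{lem: model} gives a metric on $V$ whose soul is the zero section and is isometric to $M_i$. Now apply Proposition~\ref{prop: criterion}.
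\end{proof}

\section{Bundles over the $4$-sphere}
\label{sec: bundles}

We view $\sph^3$ as the unit quaternions, acting on $\RR^3=\operatorname{Im}\HH$ by conjugation. We need two results of Grove and Ziller. First, $\sph^3$ acts on $\sph^4$ with cohomogeneity one and singular orbits of codimension two, and on every principal $\sph^3$-bundle over $\sph^4$ this action has a lift that commutes with the principal action~\cite[Proposition 1.6 and Section 3]{GZ00}. Second, a closed cohomogeneity one manifold with singular orbits of codimension two has an invariant metric of $K\ge 0$~\cite[Theorem E]{GZ00}.

\begin{lemma}
\label{lem: GZ}
For $G=\sph^3\times\sph^3\times\sph^3$, every principal $G$-bundle $Q$ over $\sph^4$ has a $G$-invariant metric of $K\ge 0$.
\end{lemma}

\begin{proof}
The bundle $Q$ is the fiber product of three principal $\sph^3$-bundles. The three lifts define an $\sph^3$-action on $Q$ that commutes with $G$. The orbits of $G\times\sph^3$ are the preimages of the orbits in $\sph^4$, so the second result applies.
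\end{proof}

Let $P_+$, $P_-$ be the principal $\sph^3$-bundles classified by maps $\sph^4\to\HH P^1\subset\HH P^\infty$ of degrees $1$ and $-1$.

\begin{lemma}
\label{lem: section}
If $\pi\colon M\to\sph^4$ is a linear $\sph^3$-bundle with Euler number $e\ne 0$, then at least one of the two vector bundles $\pi^*P_\pm\times_{\sph^3}\RR^3$ has no nowhere zero section.
\end{lemma}

\begin{proof}
A nowhere zero section reduces the structure group of $\pi^*P_\pm$ to a circle, and then $\pi^*P_\pm$ is trivial because $H^2(M)=0$. Thus if both vector bundles have such sections, the classifying maps of $P_\pm$ extend to maps $f_\pm\colon T\to\HH P^\infty$, where $T$ is the mapping cone of $\pi$, that is, the Thom space. Let $z$ generate $H^4(\HH P^\infty)$. The classes $f_\pm^*z$ restrict to the two generators of $H^4(\sph^4)$. But $H^4(T)$ is generated by the Thom class $U$, which restricts to $e$ times a generator. This is a contradiction if $|e|\ge 2$, which is the only case needed for the theorem of~\cite{BG22}.

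If $|e|=1$, then $\{f_+^*z,f_-^*z\}=\{U,-U\}$. Choose the sign of $z$ so that it pulls back to the square of a generator of $H^2(\CC P^\infty)$. Then the mod $3$ Steenrod power satisfies $\mathcal P^1z=2z^2$. Hence $\mathcal P^1U=2U^2=\mathcal P^1(-U)$, so $U^2$ vanishes mod $3$. This is impossible, since $U^2$ is $e$ times a generator of $H^8(T)\cong\ZZ$.
\end{proof}

\section{Codimension three}
\label{sec: three}

Orient $\xi$ so that $e>0$. The linear $\sph^3$-bundles over $\sph^4$ with Euler number $e$ are indexed by $m\in\ZZ$, the $m$th one having Pontryagin number $2(e+2m)$. The diffeomorphism type of the total space depends only on $m$ modulo $56e$~\cite[Corollary 1.6]{CE03}. We can therefore choose bundles $\xi_1,\xi_2,\dots$ with Euler number $e$, whose total spaces $M_i$ are diffeomorphic to $M$, and whose Pontryagin numbers $a_i$ satisfy
\begin{equation}
\label{eq: gap}
|a_i^2-a_j^2|>8e\qquad\text{for } i\neq j.
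\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm: three}]
Let $G=\sph^3\times\sph^3\times\sph^3$. Its first two factors form $\mathrm{Spin}(4)$ and act on $\RR^4$, and its third factor acts on $\RR^3$. Let $Q_i$ be the fiber product of the principal $\mathrm{Spin}(4)$-bundle of $\xi_i$ with the bundle $P_\pm$ that Lemma~\ref{lem: section} provides for $\xi_i$. Equip $Q_i$ with a metric from Lemma~\ref{lem: GZ}. Equip $D^4$ with a rotationally symmetric metric of $K\ge 0$ that is a product near its boundary, the unit sphere $\sph^3$. The quotients
\[
M_i=Q_i\times_G\sph^3,\qquad W_i=Q_i\times_G D^4,\qquad V_i=Q_i\times_G(\sph^3\times\RR^3)
\]
then have $K\ge 0$. Let $h_i$ be the metric on $M_i$. The disk bundle $W_i$ is a Riemannian product near its boundary $(M_i,h_i)$. The vector bundle $V_i\to M_i$ is the one of Lemma~\ref{lem: section}, so it has no nowhere zero section. By Lemma~\ref{lem: model} its soul is the zero section $(M_i,h_i)$. In particular, $V_i$ is indecomposable.

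The metric $h_i$ has $\scal>0$. Indeed, $G$ acts freely on $Q_i$, so each horizontal space of $Q_i\times\sph^3\to M_i$ projects onto the tangent space of $\sph^3$. A horizontal plane that projects injectively has positive curvature in the product, and so does its image in $M_i$ by O'Neill's formula.

The group $\pi_k(\HH P^\infty)=\pi_{k-1}(\sph^3)$ is finite for $k\ne 4$, and $H^4(M)\cong\ZZ_e$ is finite. By obstruction theory there are only finitely many principal $\sph^3$-bundles over $M$. After passing to a subsequence, the bundles $V_i$ thus pull back under diffeomorphisms $M\to M_i$ to one vector bundle $V$ over $M$. We obtain metrics $g_i\in\Met(V)$ whose souls equal the zero section and are isometric to $(M_i,h_i)$.

Suppose that $g_i$ and $g_j$ lie in the same connected component of $\Mod(V)$, where $i\ne j$. By Proposition~\ref{prop: criterion}, $(M_i,h_i)$ and $(M_j,h_j)$ are equivalent. A path of metrics of $\scal>0$, traversed slowly enough, gives a metric of $\scal>0$ on a cylinder that is a product near the ends~\cite[Lemma 3]{GL80}. Joining $W_i$ to $W_j$ by this cylinder yields a closed $8$-manifold $X$ whose scalar curvature is nonnegative and somewhere positive. By van Kampen and Mayer--Vietoris $X$ is $2$-connected, hence spin. The Lichnerowicz theorem~\cite{Li63} gives $\hat A(X)=0$. By the signature theorem $896\,\hat A(X)=p_1^2[X]-4\,\mathrm{sign}(X)$, so
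\[
p_1^2[X]=4\,\mathrm{sign}(X).
\]
Since $M$ is a rational homology sphere, the zero sections of $W_i$ and $W_j$ form a basis of $H_4(X;\QQ)$. They are disjoint and have self-intersection numbers $\pm e$. As $T\sph^4$ is stably trivial, $p_1(X)$ takes the values $a_i$ and $a_j$ on them. Therefore $|\mathrm{sign}(X)|\le 2$ and $e\,p_1^2[X]=\pm a_i^2\pm a_j^2$. Whatever the signs,
\[
|a_i^2-a_j^2|\le e\,\bigl|p_1^2[X]\bigr|\le 8e,
\]
which contradicts~\eqref{eq: gap}.
\end{proof}

\end{document}
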